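# Which monoid actions have natural extensions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño, Bustos-Gajardo and Donoso-Echenique state that every surjective action of a group-embeddable monoid extends to an action of its universal group. We show that this is false, and we replace it by exact criteria. All surjective actions on compact spaces extend if and only if every nonempty intersection of two indecomposable right ideals is indecomposable. All surjective actions extend if and only if the same holds for arbitrary intersections. In the compact case, failure is always witnessed by a binary subshift in which no point lifts. The first criterion also characterizes when C\*-dynamical systems have automorphic dilations, and it forces a cancellative monoid to embed in a group. We decide both criteria for all Artin monoids and verify the first for all cancellative one-relator monoids.

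## 1. Introduction

Throughout, $S$ is a countable cancellative monoid and $\gamma:S\to\Gamma$ is its universal group, called the free $S$-group in [BBD1]. A *receiving group* is a group $G\supseteq S$ generated by $S$. We write $G=\Gamma$ if the canonical map $\Gamma\to G$ is an isomorphism.

Actions on topological spaces are by continuous maps. An action is *surjective* if every $s\in S$ acts surjectively. The shift action is $(sx)(t)=x(ts)$.

A *thread* of an action $S\curvearrowright X$ is a map $y:G\to X$ such that
$$y(g)=s\,y(gs)\qquad(g\in G,\ s\in S).$$
The group $G$ acts on the space $X_G\subseteq X^G$ of threads by $(ky)(g)=y(k^{-1}g)$, and the map $y\mapsto y(1)$ is $S$-equivariant. If $\tau:\hat X\to X$ is any $S$-equivariant map from a $G$-space, then $g\mapsto\tau(g^{-1}\hat x)$ is a thread. Hence $X$ is a factor of a $G$-action exactly when $y\mapsto y(1)$ is onto. In that case $X$ is *$G$-extensible*, and $X_G$ is its natural extension.

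### Previous results

The main theorem of [BBD1] asserts that the following are equivalent:

- (i) $G=\Gamma$;
- (ii) every surjective action is $G$-extensible;
- (iii) every surjective subshift is $G$-extensible.

The implications (ii)⇒(iii)⇒(i) are correct. For $G\neq\Gamma$, the non-extensible subshift constructed there has an infinite alphabet, which is made finite when $\Gamma$ is residually finite. The implication (i)⇒(ii) is correctly proved there for free monoids. It is classical for *left reversible* monoids, those with $sS\cap tS\ne\emptyset$ for all $s,t$.

The measure-preserving problem was considered by Fremlin [Fr]. The sequel [BBD2] calls an embeddable monoid *MEC* if each of its probability-measure-preserving (p.m.p.) actions has an invertible p.m.p. extension. It proves that left reversible monoids and finitely generated free monoids are MEC. For C\*-algebras, Laca [La] constructed automorphic dilations over Ore monoids.

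### A counterexample to (i)⇒(ii) and (i)⇒(iii)

Let $S=\{a,b\}^*\times\{c,d\}^*$, so that $\Gamma=F_2\times F_2$. Let $X$ be the subshift of finite type over the alphabet $\mathbb F_2^{\{a,b,c,d\}}$ defined by
$$x_p(qs)+x_q(ps)=\varepsilon_{pq}\qquad(p\in\{a,b\},\ q\in\{c,d\},\ s\in S),$$
where $\varepsilon_{bd}=1$ and the other three constants are $0$. Each variable occurs in at most one equation, so $X\neq\emptyset$.

To see that $X$ is surjective, take $x\in X$ and $t\in S$, and define $x'(st)=x(s)$ on $St$. If $ps,qs\in St$, then $s\in St$. So each equation either holds already or has an unassigned variable. Thus $x'$ extends to a point of $X$ with $tx'=x$.

Suppose $y$ is a thread, and put $v_p=y(p)_p(1)$ for each of the four letters. With $x=y(pq)=y(qp)$ we have $v_p=x_p(q)$ and $v_q=x_q(p)$, so $v_p+v_q=\varepsilon_{pq}$. Summing the four equations gives $0=1$. Hence $X_\Gamma=\emptyset$.

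This parity pattern is the Popescu–Rohrlich box [PR]. The gap in [BBD1, §3.2] is the passage from $\bar y(uw)=\bar y(vw)$ to $\bar y(cuw)=\bar y(cvw)$ for all $c$ in a free group. It is justified only for positive words $c$.

### New results

A right ideal is *connected*, or indecomposable, if it is nonempty and is not a disjoint union of two nonempty right ideals.

**Definition.** The monoid $S$ is *unicoherent* if the intersection of any two connected right ideals is connected or empty. It is *completely unicoherent* if this holds for every nonempty family of connected right ideals.

In a left reversible monoid every nonempty right ideal is connected, so such a monoid is completely unicoherent.

**Theorem A.** *For a receiving group $G$, the following are equivalent.*

- (a) *$S$ is unicoherent and $G=\Gamma$.*
- (b) *Every surjective action of $S$ on a compact Hausdorff space is $G$-extensible.*
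- (c) *$X_G\ne\emptyset$ for every nonempty surjective subshift $X\subseteq\{0,1\}^S$.*
- (d) *Every right action of $S$ by injective unital endomorphisms of a unital C\*-algebra $\mathcal A$ is the restriction of a right action of $G$ by automorphisms of a C\*-algebra containing $\mathcal A$.*

In particular, the valid half of the theorem of [BBD1] holds with two symbols and with no residual finiteness assumption.

**Theorem B.** *For a receiving group $G$, the following are equivalent.*

- (a) *$S$ is completely unicoherent and $G=\Gamma$.*
- (b) *Every surjective action of $S$ on a topological space is $G$-extensible.*
- (c) *$X_G\neq\emptyset$ for every nonempty surjective subshift $X$ over a countable alphabet.*

Under either criterion, the existence of a receiving group is automatic.

**Theorem C.** *Every countable unicoherent cancellative monoid embeds in a group.*

**Theorem D.** *If every p.m.p. action of $S$ has a p.m.p. $G$-extension, then $S$ is unicoherent and $G=\Gamma$. If $S$ is completely unicoherent, then $S$ is MEC.*

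For an Artin monoid with finite generating set $\Sigma$ and labels $m_{ab}$, let $\Lambda$ be the graph joining $a\ne b$ when $m_{ab}<\infty$. A subset of $\Sigma$ is *spherical* if its Coxeter group is finite. A graph is *chordal* if it has no induced cycle of length at least four.

**Theorem E.**

1. *An Artin monoid is unicoherent if and only if it is MEC, if and only if $\Lambda$ is chordal and all its cliques are spherical.*
2. *An Artin monoid is completely unicoherent if and only if every connected component of $\Lambda$ is spherical.*
3. *Every cancellative one-relator monoid is unicoherent.*

For example, all compact surjective actions of $\{a,b\}^*\times\mathbb N$ extend, but some surjective action on a countable set does not. I do not know whether every unicoherent monoid is MEC.

Gluing local data along trees goes back to Vorob'ev [Vo]. Chen [Ch] characterized the finitely generated diagram shapes that can always be amalgamated, and treated diagrams of sets and injections over arbitrary shapes. For finite posets his criterion is that all upward-closed subsets are simply connected. That result motivated Section 2. Our orders are infinite, and for them the compact and noncompact problems have different answers.

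## 2. Unicoherent preorders

Let $P$ be a preordered set, and write ${\downarrow}p=\{q:q\le p\}$. A *zigzag* is a finite sequence whose consecutive terms are comparable. A subset is *connected* if it is nonempty and any two of its points are joined by a zigzag in it.

The sets ${\downarrow}p$ are connected, and the components of a lower set are lower sets. We use the following facts repeatedly.

- Two connected lower sets that meet have connected union.
- Two nonempty lower sets with connected union must meet.

Call $P$ *unicoherent* if the intersection of two connected lower sets is always connected or empty. Call it *completely unicoherent* if this holds for all nonempty families. Both properties pass to lower subsets. If we order $S$ by $st\le s$, its lower sets are its right ideals, and we recover the definitions above.

A *labelled tree* is a countable tree $T$ with a map $\lambda$ from its vertices to $P$, such that adjacent vertices have comparable labels. It is *good* if $T_U:=\lambda^{-1}(U)$ is connected or empty for every connected lower set $U$.

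**Lemma 2.1.** *If $P$ is countable, connected and completely unicoherent, then it has a good tree with $\lambda$ onto.*

*Proof.* A one-vertex tree is good, and so is an increasing union of good trees. It therefore suffices to extend a finite good tree $T$ to a finite good tree in which a given $q\in P$ is a label.

Let $\mathcal U$ be the family of connected lower sets that contain $q$ and meet $\lambda(T)$. For $U,V\in\mathcal U$, the set $T_U\cup T_V=T_{U\cup V}$ is connected. If $T_U$ and $T_V$ were disjoint, an edge would join them, and its endpoint with the smaller label would lie in both. So the subtrees $T_U$, for $U\in\mathcal U$, meet pairwise. By the Helly property of subtrees of a finite tree, they have a common vertex $t_0$. Put $p_0=\lambda(t_0)$.

The intersection $H$ of all connected lower sets containing $p_0$ and $q$ is connected. Take a shortest zigzag $p_0,\dots,p_n=q$ in $H$. Then $p_i$ and $p_j$ are incomparable whenever $|i-j|\ge2$. Attach a new path at $t_0$ with labels $p_1,\dots,p_n$. Let $U$ be a connected lower set.

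Suppose that $p_i,p_k\in U$ and $i<j<k$. The lower set
$$U\cup\bigcup_{l<i}{\downarrow}p_l\cup\bigcup_{l>k}{\downarrow}p_l$$
is connected and contains $p_0$ and $q$. So it contains $H$, and hence $p_j$. By incomparability, $p_j\in U$.

Suppose that $U$ meets $\lambda(T)$ and contains some $p_i$ with $i\ge1$. Then $U\cup\bigcup_{l>i}{\downarrow}p_l$ belongs to $\mathcal U$, so it contains $p_0$. By incomparability, $p_0\in U$.

These two statements show that the enlarged tree is good. ∎

**Lemma 2.2.** *Let $P$ be countable and connected, and let $F\subseteq P$. Assume that $P$ is completely unicoherent, or that $P$ is unicoherent and $F$ is finite. Then there is a labelled tree with vertices $t_p$ labelled $p$, for $p\in P$, with the following property: whenever $p\le f\in F$, all labels on the path from $t_p$ to $t_f$ are $\le f$.*

*Proof.* The first case follows from Lemma 2.1. In the second case, write $p\preceq q$ if every $f\in F$ with $f\ge q$ satisfies $f\ge p$. This preorder contains $\le$ and has finitely many lower sets. The set
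$$D(q)=\{p:p\preceq q\}=\bigcap_{f\in F,\ f\ge q}{\downarrow}f$$
is $\le$-connected by unicoherence, where an empty intersection means $P$. Hence a $\preceq$-lower set is $\preceq$-connected if and only if it is $\le$-connected. It follows that $(P,\preceq)$ is unicoherent, and so, by finiteness, completely unicoherent.

Apply Lemma 2.1 to $(P,\preceq)$ and choose vertices $t_p$ labelled $p$. Subdivide each edge with labels $p\preceq q$ using a $\le$-zigzag in $D(q)$. For $f\in F$, the set ${\downarrow}f=D(f)$ is a connected $\preceq$-lower set. So the required paths have labels in ${\downarrow}f$ both before and after subdivision. ∎

A *surjective system* over $P$ consists of sets $X_p$ and surjections $\pi_{pq}:X_p\to X_q$ for $p\le q$, with $\pi_{pp}=\mathrm{id}$ and $\pi_{qr}\pi_{pq}=\pi_{pr}$. A *section* is a family $(y_p)$ with $\pi_{pq}y_p=y_q$ for all $p\le q$.

**Proposition 2.3.** *Let $P$ be countable and connected. Every element of every $X_{p_0}$ belongs to a section in each of the following cases:*

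1. *$P$ is completely unicoherent;*
2. *$P$ is unicoherent, the $X_p$ are compact Hausdorff, and the $\pi_{pq}$ are continuous.*

*Proof.* Fix $x\in X_{p_0}$, and take $F$ and a tree as in Lemma 2.2. Set $z(t_{p_0})=x$. Working outwards, choose $z(t)\in X_{\lambda(t)}$ compatibly along every edge, each time taking an image or a preimage. If two labels are equivalent, the two maps between their sets are mutually inverse, so there is no ambiguity.

Along a path with labels $\le f$, the element $\pi_{\lambda(t)f}z(t)$ is constant. Thus $y_p=z(t_p)$ satisfies
$$y_{p_0}=x,\qquad \pi_{pf}y_p=y_f\quad(p\le f\in F).$$
In case 1, take $F=P$. In case 2, as $F$ ranges over finite sets, these conditions define closed subsets of $\prod_pX_p$ with the finite intersection property. ∎

**Lemma 2.4.** *The following hold for unicoherence, and also for complete unicoherence.*

1. *If $P=P_1\cup P_2$, where $P_1,P_2$ are lower sets with the property and $R=P_1\cap P_2$ is connected, then $P$ has the property.*
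2. *If $P$ is an increasing union of connected lower sets $P_n$ with the property, then $P$ has the property.*

*Proof.* (1) Any comparable pair lies in $P_1$ or in $P_2$. Let $U$ be a connected lower set, and consider a zigzag in $U$ with ends in $P_1$. Each excursion outside $P_1$ starts and ends in $R$, and stays in one component $C$ of $U\cap P_2$. Since $C\cap R$ is connected, the excursion can be rerouted through it. So $U\cap P_1$ is connected or empty, and likewise $U\cap P_2$.

Now let $W=\bigcap_iU_i$ be an intersection of connected lower sets, of two of them in the unicoherent case. Each $W\cap P_k$ is connected or empty, and we may assume that both are nonempty. Then every $U_i$ meets $R$, so every $(U_i\cap P_1)\cup R$ is connected. Their intersection $(W\cap P_1)\cup R$ is therefore connected. Hence $W$ meets $R$, and $W$ is connected.

(2) Let $U$ be a connected lower set. Two points of $U\cap P_n$ lie in one component $C$ of $U\cap P_k$ for some $k\ge n$, and $C\cap P_n$ is connected. So $U\cap P_n$ is connected or empty. For an intersection $W$ as above, each $W\cap P_n$ is then connected or empty, and so is $W$. ∎

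## 3. From the monoid to its group

Order every right $S$-set $M$ by $ms\le m$. Call $M$ *cancellative* if $ms=m's$ implies $m=m'$, and $ms=mt$ implies $s=t$. Both $S$ and its receiving groups are connected cancellative right $S$-sets.

**Lemma 3.1.** *Let $\phi:R\to M$ be a map of right $S$-sets. Suppose that $R$ is connected and that each $s$ acts injectively on $R$. Suppose that $M$ is countable, connected, cancellative and unicoherent. Then $\phi$ is injective.*

*Proof.* Put $X_m=\{0,1\}^{\phi^{-1}(m)}$. The injections $r\mapsto rs$ induce continuous surjections $X_{ms}\to X_m$. These form a surjective system, because the pair $(ms,m)$ determines $s$.

A section is a function $\xi:R\to\{0,1\}$ with $\xi(rs)=\xi(r)$, so it is constant. By Proposition 2.3, every function on a fibre of $\phi$ extends to a section. Hence each fibre has at most one point. ∎

**Theorem 3.2.**

1. *If $S$ is (completely) unicoherent, then $\gamma$ is injective and the right $S$-set $\Gamma$ is (completely) unicoherent.*
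2. *If a receiving group $G$ is (completely) unicoherent as a right $S$-set, then so is $S$, and $G=\Gamma$.*

*Proof.* For (2), note that $S$ is a lower subset of $G$, and apply Lemma 3.1 to the surjection $\Gamma\to G$.

For (1), call a right $S$-set *admissible* if it is countable, connected, cancellative and (completely) unicoherent. Thus $S$ is admissible. We claim that if $M$ is admissible, $m\in M$ and $s\in S$, then there is an admissible $M'\supseteq M$ with $m\in M's$.

Let $R$ be the component of $(s,m)$ in $S\times M$, with the diagonal action. By Lemma 3.1, both projections $R\to S$ and $R\to M$ are injective. Form $M'$ by gluing $S$ and $M$ along these two copies of $R$. Then $M'$ is countable and connected, and $m=1\cdot s$ in $M'$. Lemma 2.4(1) gives (complete) unicoherence.

To prove cancellativity, it suffices to consider an equation $ut=nt$ in $M'$ with $u\in S$ and $n\in M$. This equation means that $(ut,nt)\in R$. Since $R$ is a component, $(u,n)\in R$, so $u=n$ in $M'$. This proves the claim.

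Start with $S$ and iterate the claim, scheduling the countably many pairs $(m,s)$ that appear so that each is eventually treated. By Lemma 2.4(2), the union $M_\infty$ is admissible. Every $s$ acts bijectively on it, so the action comes from a right action of $\Gamma$. This action is transitive because $M_\infty$ is connected.

Fix $m_0\in M_\infty$. The orbit map $\Gamma\to M_\infty$ is injective by Lemma 3.1, so it is an isomorphism of right $S$-sets. Finally, $\gamma(s)=\gamma(t)$ gives $m_0s=m_0t$, so $s=t$. ∎

This proves Theorem C. It also shows that condition (a) in Theorem A says that the preordered set $G$ is unicoherent, and condition (a) in Theorem B says that it is completely unicoherent.

## 4. Obstructions

**Lemma 4.1.** *If $P$ is not unicoherent, there are a lower set $D$ and a function $c(p,q)\in\mathbb F_2$, defined for $p\le q$ in $D$, such that*
$$c(p,r)=c(p,q)+c(q,r)\qquad(p\le q\le r),$$
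*and such that $c$ sums to $1$ along some closed zigzag in $D$.*

*Proof.* Take connected lower sets $U,V$ with $U\cap V=W_0\sqcup W_1$, where $W_0,W_1$ are nonempty lower sets. Let $D=U\cup V$. Put $c=0$ on pairs in $U$, and $c(p,q)=1_{W_1}(p)+1_{W_1}(q)$ on pairs in $V$. These definitions agree on comparable pairs in $U\cap V$. Every chain $p\le q\le r$ in $D$ lies in $U$ or in $V$, so the identity holds.

For the closed zigzag, go from a point of $W_0$ to a point of $W_1$ inside $U$, and return inside $V$. ∎

In §§4.1 and 4.2, assume that the receiving group $G$ is not unicoherent. Take $c$ from Lemma 4.1, and let $F$ be the finite connected set of points on the closed zigzag. Then
$$\text{no }v:F\to\mathbb F_2\text{ satisfies }v(f)+v(f')=c(f,f')\text{ for all }f\le f'\text{ in }F.\tag{1}$$
For $g\in G$, put $F(g)=\{f\in F:g\le f\}$ and
$$Y_g=\{v\in\mathbb F_2^{F(g)}: v(f)+c(g,f)\text{ does not depend on }f\}.$$
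This set has two elements if $F(g)\ne\emptyset$, and one otherwise. By the cocycle identity, restriction maps $Y_g$ onto $Y_h$ whenever $g\le h$.

### 4.1. A compact system with an invariant measure

Let $Z=\prod_{g\in G}Y_g$, with the action
$$(sz)_g=z_{gs}|_{F(g)}.$$
This is a surjective action on a compact metrizable space, and it preserves the product of the uniform measures.

**Proposition 4.2.** *We have $Z_G=\emptyset$. Moreover, the right action $\alpha_s(e)=e\circ s$ on $C(Z)$ has no dilation as in Theorem A(d).*

*Proof.* For $f\in F$, put $\phi_f(z)=z_f(f)$. If $f=f's$ with $f,f'\in F$, then
$$\phi_{f'}(sz)=z_f(f')=\phi_f(z)+c(f,f').\tag{2}$$
For a thread $y$, the function $v(f)=\phi_f(y(f))$ would therefore contradict (1).

Suppose $\beta$ is a dilation, so that $\beta_{gh}=\beta_h\beta_g$. Put $u_f=\beta_f^{-1}\big((-1)^{\phi_f}\big)\neq0$. By (2), $u_f=(-1)^{c(f,f')}u_{f'}$ for $f\le f'$. Going around the closed zigzag gives $u_f=-u_f$, a contradiction. ∎

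### 4.2. A binary subshift

**Proposition 4.3.** *There is a nonempty surjective subshift $X\subseteq\{0,1\}^S$ with $X_G=\emptyset$.*

*Proof.* We place well separated copies of the obstruction (1) throughout $G$, and attach a recognizable marker to each variable.

*Markers.* The monoid $S$ is not a group, since otherwise $G=S$ would be unicoherent. Choose a nonunit $a\in S$, which necessarily has infinite order. Write $F=\{f_1,\dots,f_r\}$, and choose $C\ge1$ so that the cosets $f_j\langle a^C\rangle$ are distinct. Put
$$p_j=f_ja^{-C},\qquad q_j=f_ja^{-(2j+1)C},\qquad N=\{f_j,p_j,q_j:1\le j\le r\}.$$
These $3r$ points are distinct, and $p_j,q_j\ge f_j$. The only positive even difference in $\{0,1,2i+1\}$ is $2i$. Therefore
$$k\in N\ \text{ and }\ ka^{-2jC}\in N\quad\Longrightarrow\quad k=p_j.\tag{3}$$

*Locations.* Let
$$E=\{ka^ek'^{-1}:k,k'\in N,\ |e|\le2rC\},\qquad L=2|E|.$$
Let $\mathcal H$ consist of the sets $H\subseteq G$ such that

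- $h^{-1}h'\notin E$ for all distinct $h,h'\in H$;
- $H$ meets $\{ga^{-l}f_1^{-1}:0\le l<2L\}$ for every $g\in G$.

The family $\mathcal H$ is closed in $\{0,1\}^G$ and invariant under left translation.

To see that it is nonempty, we use Haxell's theorem [Ha]: if the vertices of a finite graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class. By compactness, this also holds for countable graphs with finite classes. Join distinct $h,h'\in G$ when $h^{-1}h'\in E$. Cut each coset $g\langle a\rangle$ into intervals of length $L$, and multiply them on the right by $f_1^{-1}$. An independent set meeting all these classes belongs to $\mathcal H$.

*The subshift.* Let $\Omega_g$ be the set of functions $\omega:gS^{-1}\to\{0,1\}$ for which there is a *witness* $H\in\mathcal H$ with the following properties:

- $\omega$ vanishes outside $HN$;
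- $\omega=1$ at all points $hp_j$ and $hq_j$ of its domain, for $h\in H$;
- for each $h\in H$, the function $f\mapsto\omega(hf)$ on $F(h^{-1}g)$ belongs to $Y_{h^{-1}g}$.

The set $\Omega_g$ is compact, being the projection of a compact set of pairs $(H,\omega)$. The sets $hN$, for $h\in H$, are disjoint, so $\Omega_g\ne\emptyset$. Restriction maps $\Omega_{gs}$ onto $\Omega_g$: keep the witness, and use the surjection $Y_{h^{-1}gs}\to Y_{h^{-1}g}$ separately for each $h$.

The map $\omega\mapsto(t\mapsto\omega(gt^{-1}))$ identifies $\Omega_g$ with a set $X\subseteq\{0,1\}^S$. By translation invariance, $X$ does not depend on $g$. Under these identifications, the restriction $\Omega_{gs}\to\Omega_g$ is the shift by $s$. Thus $X$ is a nonempty surjective subshift.

*There is no thread.* A thread gives a function $\omega:G\to\{0,1\}$ whose restriction to each $gS^{-1}$ lies in $\Omega_g$. A witness for $g=1$ contains some $h$ with $hf_1\ge1$, so $\omega(hp_1)=\omega(hq_1)=1$. After translating $\omega$, we may assume that $\omega(p_1)=\omega(q_1)=1$.

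Choose a witness $H_g$ for each $g$. Call $j$ *marked* if $\omega(p_j)=\omega(q_j)=1$. We claim that for $g\le f_j$,
$$j\text{ is marked}\iff 1\in H_g.$$
The implication from right to left is immediate. If $j$ is marked, write $p_j=hk$ and $q_j=h'k'$ with $h,h'\in H_g$ and $k,k'\in N$. Then $h^{-1}h'=ka^{-2jC}k'^{-1}\in E$, so $h=h'$. By (3), $k=p_j$, and so $h=1$.

The index $1$ is marked. If $f_i\le f_j$, the claim with $g=f_i$ shows that $i$ is marked exactly when $j$ is. Since $F$ is connected, all indices are marked, and $1\in H_f$ for every $f\in F$. Thus $\omega|_{F(f)}\in Y_f$ for every $f\in F$, which contradicts (1). ∎

### 4.3. A countable test action

**Proposition 4.4.** *For every receiving group $G$, there is a surjective action on a nonempty countable set $X$ such that $X_G\ne\emptyset$ implies that $G$ is completely unicoherent.*

*Proof.* Let $T$ be the tree of all zigzags in $G$ starting at $1$, each labelled by its last term. Every vertex $t$ has a neighbour with any prescribed label comparable to $\lambda(t)$.

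Let $X$ be the set of pairs $(g,C)$, where $C$ is a component of $T_{{\downarrow}g}$. Define $s(g,C)=(gs^{-1},C')$, where $C'$ is the component containing $C$. Every component of $T_{{\downarrow}g}$ contains a vertex labelled $g$, and hence one labelled $gs$. So the action is surjective.

Let $y$ be a thread. Its first coordinate $\kappa$ satisfies $\kappa(gs)=\kappa(g)s$, so $\kappa(g)=\kappa(1)g$. After translating $y$, we may write $y(g)=(g,C_g)$, where $C_g\subseteq C_h$ whenever $g\le h$. Choose $t_g\in C_g$ labelled $g$.

Let $U$ be a connected lower set containing $g$ and $h$. Then $\bigcup_{u\in U}C_u$ is a connected subset of $T_U$, so it contains the path from $t_g$ to $t_h$. The labels of this path form a zigzag from $g$ to $h$ that lies in every such $U$. Hence $G$ is completely unicoherent. ∎

## 5. Proofs of Theorems A and B

A surjective action on $X$ gives a surjective system over $G$: take $X_g=X$, and let $\pi_{gs,g}$ be the action of $s$. Its sections are the threads. So Theorem 3.2 and Proposition 2.3 give (a)⇒(b) in both theorems. The implication (b)⇒(c) is immediate in both.

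**Theorem B, (c)⇒(a).** The action in Proposition 4.4 is conjugate, by $x\mapsto(tx)_{t\in S}$, to the subshift
$$\{w\in X^S:w(t)=t\,w(1)\text{ for all }t\in S\}$$
over the countable discrete alphabet $X$. So (c) implies that $G$ is completely unicoherent, and Theorem 3.2 gives (a). ∎

**Theorem A.** Propositions 4.3 and 4.2, together with Theorem 3.2, give (c)⇒(a) and (d)⇒(a). It remains to prove (a)⇒(d).

Let $\alpha$ be the given action, so that $\alpha_{st}=\alpha_t\alpha_s$. Let $\mathcal F$ be the full unital free product of copies $j_g(\mathcal A)$, for $g\in G$. For $F\subseteq G$, let $J_F$ be the closed ideal generated by
$$j_f(e)-j_{fs}(\alpha_se)\qquad(f\in F,\ s\in S,\ e\in\mathcal A).$$
The formula $\beta_kj_g=j_{k^{-1}g}$ defines a right $G$-action on $\mathcal F/J_G$, and $\beta_sj_1=j_1\alpha_s$ in this quotient. We must show that $j_1$ remains isometric there. Since $J_G$ is the closure of the directed union of the $J_F$ with $F$ finite, it suffices to do so modulo each such $J_F$.

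Take a tree for $F$ from Lemma 2.2. We construct a unital C\*-algebra $\mathcal D$ and unital embeddings $\iota_t:\mathcal A\to\mathcal D$ such that
$$\iota_t=\iota_{t'}\alpha_s\quad\text{whenever }t,t'\text{ are adjacent and }\lambda(t')=\lambda(t)s.$$
Add the vertices one at a time, keeping the set of added vertices connected. If $t$ is the new vertex, the equation defines $\iota_t$. If $t'$ is new, take the full amalgamated free product of the current algebra and a new copy of $\mathcal A$, along $\iota_t$ and $\alpha_s$. Both factors embed in such an amalgam [Bl]. Let $\mathcal D$ be the inductive limit.

Along a path with labels in $fS$, the map $\iota_t\alpha_{f^{-1}\lambda(t)}$ is constant. Hence $j_g\mapsto\iota_{t_g}$ defines a homomorphism $\mathcal F\to\mathcal D$ that kills $J_F$ and is isometric on $j_1(\mathcal A)$. ∎

## 6. Invariant measures

Let $S$ act on a standard probability space $(X,\mu)$ by measure-preserving Borel maps. As in Section 1, a p.m.p. $G$-extension exists exactly when there is a random thread $y$ with $G$-invariant law and $y(1)\sim\mu$. Any $G$-extension is also a $\Gamma$-extension, so MEC can be tested on $\Gamma$.

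We use two standard facts about Markov chains indexed by a countable tree, with standard Borel state spaces.

- Prescribed edge laws with matching vertex marginals determine a unique law with the following property: for each vertex $t$ and each component $K$ of $T-t$, the variables on $K$ and those off $K$ are conditionally independent given the variable at $t$.
- For this law, if every path between two vertex sets meets a third set, then the variables on the first two sets are conditionally independent given those on the third.

**Proof of Theorem D.** The first assertion follows from Proposition 4.2 and Theorem 3.2, since $Z$ has an invariant probability measure.

Now let $S$ be completely unicoherent. Take a good tree $(T,\lambda)$ over $\Gamma$ with $\lambda$ onto. Let $z$ be the Markov chain on $T$ in which $(z(t),z(t'))$ has the law of $(sx,x)$, with $x\sim\mu$, on each edge with $\lambda(t')=\lambda(t)s$. By the path argument in Proposition 2.3, almost surely $z=y\circ\lambda$ for a thread $y$.

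We show that the law of $y$ does not depend on the tree. Let $(T',\lambda')$ be another good tree with $\lambda'$ onto. The process $y\circ\lambda'$ has the prescribed edge laws, so it suffices to check its Markov property.

Let $t'\in T'$ have label $p$, and let $K$ be a component of $T'-t'$. Put $A=\lambda'(K)$ and $B=\lambda'(T'\setminus K)$. Since $T'$ is good, every connected lower set meeting both $A$ and $B$ contains $p$. The labels of any path in $T$ from $\lambda^{-1}(A)$ to $\lambda^{-1}(B)$ generate such a lower set. So every such path meets
$$Q=\{t\in T:\lambda(t)\ge p\}.$$
Modulo null sets, $z|_Q$ generates the same $\sigma$-algebra as $y(p)$. Therefore $y|_A$ and $y|_B$ are conditionally independent given $y(p)$, as required.

Applying this to the trees $(T,k\lambda)$, for $k\in\Gamma$, shows that the law of $y$ is $\Gamma$-invariant. ∎

**Lemma 6.1.** *Let $G=G_1*_{G_0}G_2$. For $i=0,1,2$, let $G_i$ be a receiving group for $S_i$, where $S_0\subseteq S_1\cap S_2$ is left reversible. Let $S$ be the submonoid of $G$ generated by $S_1\cup S_2$. If a p.m.p. action of $S$ has, for $i=1,2$, a restriction to $S_i$ with a p.m.p. $G_i$-extension, then it has a p.m.p. $G$-extension.*

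*Proof.* Let $\nu_i$ be the corresponding invariant law on $X^{G_i}$. By Ore's theorem, $G_0=S_0S_0^{-1}$, so every finite subset of $G_0$ has a lower bound for the $S_0$-order. The value of a thread at that lower bound has law $\mu$ and determines its values on the finite set. Hence $\nu_1$ and $\nu_2$ have the same marginal $\nu_0$ on $X^{G_0}$.

By invariance, $\nu_i$ transports unambiguously to each $X^{gG_i}$. The cosets $gG_i$, for $i=0,1,2$, are the vertices of the subdivided Bass–Serre tree. Take the Markov chain with these vertex laws in which the variable at $gG_0$ is the restriction of the variables at $gG_1$ and $gG_2$.

The variables assemble into a random map $y:G\to X$. Its law is $G$-invariant by uniqueness of the chain. The thread equation holds for $s\in S_1\cup S_2$, and therefore for all $s\in S$. ∎

## 7. Proof of Theorem E

**Lemma 7.1.** *In a unicoherent preorder, finitely many pairwise intersecting connected lower sets have a common point. The intersection graph of any family of connected lower sets is chordal.*

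*Proof.* If $U_1,U_2,U_3$ meet pairwise, then $U_3\cap(U_1\cup U_2)$ is connected, so $U_1\cap U_3$ meets $U_2\cap U_3$. For $n$ sets, apply induction to the sets $U_i\cap U_n$ with $i<n$.

If $U_1,\dots,U_n$ were an induced cycle with $n\ge4$, then
$$U_1\cap(U_2\cup\dots\cup U_n)=(U_1\cap U_2)\sqcup(U_1\cap U_n)$$
would be a disconnected intersection of two connected lower sets. ∎

**Lemma 7.2.** *A free product of countably many countable, cancellative, left reversible monoids $S_i$ is completely unicoherent.*

*Proof.* It has the receiving group $G=*_iG_i$, where $G_i$ is the universal group of $S_i$. The graph joining each $g\in G$ to the cosets $gG_i$ is a tree. Given a surjective action and a value $y(1)$, work outwards in this tree. Extend $y$ over each new coset using Theorem B for $S_i$. The result is a thread, so Theorem B, (b)⇒(a), applies. ∎

### Artin monoids

Let $S=A_\Sigma^+$, with universal group $A_\Sigma$. We use the following known facts.

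- $A_\Sigma^+$ embeds in $A_\Sigma$ [Pa], and $A_\Theta$ embeds in $A_\Sigma$ for $\Theta\subseteq\Sigma$ [vdL].
- The elements of $\Theta$ have a common right multiple exactly when $\Theta$ is spherical. In that case $A_\Theta^+$ is left reversible [BS].
- A finite chordal graph that is not complete is the union of two proper induced subgraphs meeting in a clique, possibly empty [Di].

*Proof of E(1).* MEC implies unicoherence by Theorem D. The graph $\Lambda$ is the intersection graph of the ideals $aS$, for $a\in\Sigma$. So if $S$ is unicoherent, Lemma 7.1 shows that $\Lambda$ is chordal and that its cliques are spherical.

Assume these two conditions. We prove MEC by induction on $|\Sigma|$. If $\Lambda$ is complete, then $S$ is left reversible, and hence MEC. Otherwise, split $\Lambda$ into proper induced subgraphs on $\Sigma_1$ and $\Sigma_2$, meeting in a clique $\Sigma_0$. The presentations give
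$$A_\Sigma=A_{\Sigma_1}*_{A_{\Sigma_0}}A_{\Sigma_2},$$
and $A_{\Sigma_0}^+$ is left reversible. Lemma 6.1 completes the induction. ∎

*Proof of E(2).* Sufficiency follows from Lemma 7.2. Conversely, let $S$ be completely unicoherent. Suppose that distinct vertices $a,b$ are nonadjacent and have a common neighbour $c$. The monoids $A^+_{\{a,c\}}$ and $A^+_{\{b,c\}}$ are left reversible, so each ideal
$$aS\cup c^nS\cup bS\qquad(n\ge1)$$
is connected. Since the Artin relations preserve length, the intersection of these ideals is $aS\sqcup bS$. This is disconnected, a contradiction. Thus every component of $\Lambda$ is a clique, and it is spherical by E(1). ∎

### One-relator monoids

Consider a presentation in which both sides of every relation are nonempty. Its *left graph* has the generators as vertices and, for each relation $u=v$, an edge joining the first letters of $u$ and $v$. The next proof is a mod 2 version of the argument that excludes interior sources from diagrams; compare Remmers [Re].

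**Proposition 7.3.** *If $S$ is cancellative and has a presentation whose left graph is a forest, with no loops or multiple edges, then $S$ is unicoherent.*

*Proof.* Work with $\mathbb F_2$-chains in the right Cayley graph of $S$. Let $[p,w]$ be the path from $p$ spelling the word $w$. For a relation $\rho=(u=v)$, put $\partial(p,\rho)=[p,u]+[p,v]$.

Every cycle is a finite sum of such boundaries. Indeed, choose a word $w_p$ representing each $p\in S$. A cycle is the sum, over its edges $(p,a)$, of the chains $[1,w_pa]+[1,w_{pa}]$. In each such chain, the two words are connected by defining relations.

Suppose that a cycle $z=\sum_{(p,\rho)\in\sigma}\partial(p,\rho)$, with $\sigma$ a finite set, lies in a right ideal $D$. We claim that every base point $p$ in $\sigma$ lies in $D$. Otherwise, choose a base point $p$ maximal among those outside $D$.

If an edge starting at $p$ occurs on one of the two paths of $(q,\rho)\in\sigma$, then $p=qw$ for the corresponding prefix $w$. Thus $q\ge p$ and $q\notin D$. By maximality and cancellation, $w$ represents a unit. No relation has an empty side, so $w$ is empty and $q=p$.

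The coefficients in $z$ of the edges starting at $p$ therefore form the mod 2 boundary of a nonempty finite set of edges of the left graph. In a forest this boundary is nonzero. This contradicts $p\notin D$, and proves the claim.

If $S$ were not unicoherent, take $D$ and $c$ from Lemma 4.1, and give each edge $(p,a)$ in $D$ the weight $c(pa,p)$. The closed zigzag yields a cycle in $D$ of weight $1$. But every $\partial(p,\rho)$ with $p\in D$ has weight $0$, contradicting the claim. ∎

Thus Theorem C contains both Ore's embedding theorem [Or] and, once cancellativity is known, Adian's embedding theorem for cycle-free presentations [Ad]. See Guba [Gu] for other extensions of Adian's theorem.

*Proof of E(3).* Let the relation be $u=v$, with $|u|\le|v|$. If the two words are identical, $S$ is free, and Lemma 7.2 applies.

If $u$ is empty, then every letter of $v$ is a unit, because one-sided inverses are two-sided in a cancellative monoid. So $S$ is the free product of a group and a free monoid, and Lemma 7.2 applies again.

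Otherwise, the first letters of $u$ and $v$ differ. For if $u=au'$ and $v=av'$, cancellation gives $u'=v'$ in $S$. The word $u'$ is too short for the relation to apply to it, so $u$ and $v$ would be identical. Hence the left graph has a single edge, which is not a loop, and Proposition 7.3 applies. ∎
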